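# On the Hessian bound for oscillatory integrals

Claude

*Autonomous unpublished manuscript*

**Abstract**: For simple and parabolic singularities, Colin de Verdière bounded oscillatory integrals uniformly by the sum of the stationary phase terms of the complex critical points. We show that this bound fails for general isolated singularities in every dimension $n\ge2$. We prove it for all isolated singularities as long as the Hessian determinants at the critical points are at least $C\log\tau/\tau$, where $\tau$ is the frequency. The exponent of $\tau$ in this condition is optimal.

**0 Introduction**

Let $F(x,t)=F_t(x)$ be real analytic near $0\in\mathbb R^n\times\mathbb R^l$. Suppose that $F_0(0)=0$ and that $F_0$ has a critical point of finite Milnor number $\mu$ at $0$. Fix a small closed ball $B\subseteq\mathbb C^n$ around $0$ which contains no other critical point of $F_0$. For small $t$, the set $\Sigma(t)$ of complex critical points of $F_t$ in $B$ has $\mu$ elements, counted with multiplicity. We put
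$$h_z:=|\det F_t''(z)|,\qquad h(t):=\min_{z\in\Sigma(t)}h_z,\qquad M(t):=\sum_{z\in\Sigma(t)}h_z^{-1/2}.$$
We consider only parameters with $h(t)>0$. Then $M(t)\asymp h(t)^{-1/2}$, where $\asymp$ means equality up to positive constant factors. An amplitude is a smooth function $\varphi(x,t)$ with $x$-support in $B\cap\mathbb R^n$, and
$$I(\tau,t):=\int_{\mathbb R^n}e^{i\tau F(x,t)}\varphi(x,t)\,dx,\qquad \tau\ge2 .$$

For fixed $t$, a real critical point $z$ contributes a term of size $\tau^{-n/2}h_z^{-1/2}$. Colin de Verdière [CdV] proved that, if $F_0$ is simple or parabolic, then
$$|I(\tau,t)|\le C\,\tau^{-n/2}M(t)\tag{C}$$
for all $\tau$ and all small $t$ (cf. [AGV2, § 6]). Here, and in similar statements, the constants and the neighborhood of $t=0$ may depend on $F$ and $\varphi$. Our results answer the question whether (C) holds for every singularity of finite Milnor number.

**Theorem (0.1):** Let $n=2$, $m\ge3$, $Q:=x(x^4+y^4)$, $H:=y(x^4+y^4)$ and
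$$F_t(x,y):=\big(Q+t^{10}(x+y-1)\big)^2+t^{9m-11}H+y^{5m}.$$

1) $F_0$ has Milnor number $25m+31$. For small $t>0$ we have $h(t)>0$ and $M(t)\asymp t^{-(9m+11)/2+1/10}$.
2) There are constants $\xi>0$, $a\ne0$ such that, for every amplitude $\varphi$ and $\tau=\xi t^{1-9m}$,
$$\tau I(\tau,t)=\big(a\varphi(0,0)+o(1)\big)\,t^{-(9m+11)/2}\qquad(t\to0+).$$

**Theorem (0.2):** For every $F$ and $\varphi$ as above, in any dimension, there are $C,c>0$ such that for small $t$
$$|I(\tau,t)|\le C\,\tau^{-n/2}M(t)+C\,e^{-c\tau h(t)}.$$

**Corollary (0.3):** Let $n\ge2$.

1) (C) fails for a polynomial $F$ in $n$ variables, by a factor $\asymp\tau^{\lfloor n/2\rfloor/260}$.
2) For every $F$, (C) holds in a range $h(t)\ge C\log\tau/\tau$. For every $\varepsilon>0$ there is an $F$ for which it fails in the range $h(t)\ge\tau^{-1-\varepsilon}$.
3) Let $f$ be any real analytic germ of finite Milnor number and order $\ge108$. Then (C) fails for the deformation $f+P$, where $P$ runs through the real polynomials of degree $\le108$, whenever $\varphi(0,0)\neq0$.

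For $n=1$ all singularities are simple. Hence (C) holds for all $F$ in dimension $n$ if and only if $n=1$.

Proof of corollary (0.3): Ad 1): For $m=3$, theorem (0.1) gives $\tau|I|/M\asymp t^{-1/10}\asymp\tau^{1/260}$. Take a sum of $\lfloor n/2\rfloor$ copies of $F_t$ in separate variables, add a square if $n$ is odd, and use a product amplitude. Both $I$ and $M$ are multiplicative.

Ad 2): The first assertion follows from theorem (0.2), since $M$ is bounded below. In theorem (0.1) we have $h(t)\asymp\tau^{-1-59/(45m-5)}$. Take $m$ large and add squares.

Ad 3): Let $g:=F_0+x_3^2+\dots+x_n^2$ with $m=3$. Its Milnor number is $106$, so it is $107$-determined. Put $P_0:=\varepsilon g+R$, where $\varepsilon>0$ is small and $R$ is a small real form of degree $108$. The germ of $f+P_0$ at $0$ is right equivalent to $\varepsilon g$.

At any $z\ne0$ the gradients of the forms of degree $108$ span $\mathbb C^n$. By Bertini's theorem, the complex $R$ for which another critical point in $B$ is degenerate lie in a countable union of analytic sets of positive codimension. We choose a real $R$ outside this union.

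The family $f+P$ is a versal deformation of the germ of $f+P_0$ at $0$. It therefore induces $\varepsilon(F_t+x_3^2+\dots+x_n^2)$ along a curve $P(t)$ through $P_0$. Along this curve the other critical points contribute $O(1)$ to $M$ and $O(\tau^{-n/2})$ to $I$. Integrating out $x_3,\dots,x_n$ by stationary phase gives another error $O(\tau^{-n/2})$. By theorem (0.1), (C) fails in every neighborhood of $P_0$, and $P_0$ can be taken arbitrarily small.

**Remark (0.4):** Outside the range of corollary (0.3), 2) we have $M(t)\ge c(\tau/\log\tau)^{1/2}$. So a uniform estimate $|I|\le C\tau^{\beta-n/2}$ with $\beta<1/2$ implies (C). Duistermaat [Du] proved such estimates for the simple singularities. A uniform estimate with $\beta=1/2$ and logarithmic factors implies (C) up to a power of $\log\tau$.

The question about (C) goes back to [CdV], and we know of no earlier answer. It differs from Arnold's question whether the decay rate for $F_0$ persists under deformation. That is false in three variables [V] and true in two [Ka], where (C) already fails. The estimate of [ABZ] requires a lower bound for the Hessian on the whole support of the amplitude, while theorem (0.2) uses only the critical points. The decomposition into thimbles used below is classical ([Ma], [AGV2]). The induction in step 3 of the appendix follows the scaling method of [Du] and [CdV].

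## 1 The critical points of the example

### 1.1 Normalization

Let $F$ be as in theorem (0.1). We put $(x,y)=t^2(X,Y)$, regard $Q,H$ as functions of $(X,Y)$, and write
$$\lambda:=t^{9m-21}\le t^6,\qquad G:=Q+t^2(X+Y)-1 .$$
Then
$$F_t=t^{20}\Psi,\qquad \Psi:=G^2+\lambda\big(H+t^{m+1}Y^{5m}\big),\qquad \det F_t''=t^{32}\det\Psi''.\tag{1}$$

The example is built as follows. For small $\lambda$, the integral of $e^{i(G^2+\lambda H)/\lambda}$ concentrates on the curve $G=0$. Let $\omega$ be the Gelfand–Leray form of this curve. The reciprocal Hessians near the curve are, to first order, $(2\lambda)^{-1}$ times the residues of $\omega^2/dH$. On the limit curve $Q=1$ we have $H=c:=Y/X$ and
$$\omega=\tfrac15(1+c^4)^{-2/5}dc,\qquad \omega^2/dH=\tfrac1{25}(1+c^4)^{-4/5}dc.$$
The last form is holomorphic on the projective quintic, so it has no residues. Yet $\int e^{i\xi H}\omega$ does not vanish. The other terms of $\Psi$ make the singularity isolated and the critical points nondegenerate.

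### 1.2 Location of the critical points

We call $|\det\Psi''(z)|^{-1/2}$ the weight of a critical point $z$. Suppose that $\Phi_t$ are injective holomorphic maps near a point $p$. Suppose also that $(\Psi\circ\Phi_t-b_t)/s_t$ converges uniformly, as $t\to0$, to a function with a nondegenerate critical point at $p$. Then $\Psi$ has a nondegenerate critical point $\Phi_t(p_t)$ with $p_t\to p$, and by the chain rule
$$\text{its weight is }\asymp|\det\Phi_t'(p_t)|/|s_t|.\tag{2}$$

**Lemma (1.1):** Let $L:=t^{-(m+1)/(m-1)}$, so that $t^{-1}\le L\le t^{-2}$. For small $t>0$, $\Psi$ has the following distinct nondegenerate critical points, all of norm $O(t^{-2/5})$:

a) $16$ points of weight $\asymp t^{-3/2}$;

b) $20(m+1)$ points of weight $\asymp\lambda^{-1/2}t^{1/10}$;

c) $5(m-1)$ points of weight $\asymp\lambda^{-1/2}L^{-11/10}$.

Proof: Ad a): With $(X,Y)=t^{1/2}(U,V)$ we have
$$(\Psi-1)/(-2t^{5/2})\to Q(U,V)+U+V.$$
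The critical points of the limit satisfy $5U^4+V^4=4UV^3=-1$. For $c=V/U$ this means $c^4-4c^3+5=0$ and $U^4=-1/(4c^3)$. The quartic has four distinct nonzero roots, so there are $16$ solutions. They are simple by Bézout's theorem. Now apply (2).

Ad b), c): We use $G$ and $c=Y/X$ as local coordinates. Choose one of the five local branches of $(1+c^4)^{1/5}$ and put $W:=X(1+c^4)^{1/5}$. Then $Q=W^5$ and
$$W^5+\eta W=1+G,\qquad \eta:=t^2(1+c)(1+c^4)^{-1/5},\tag{3}$$
$$\Psi=G^2+\lambda\Big(cQ+t^{m+1}\frac{c^{5m}}{(1+c^4)^m}\,Q^m\Big).$$
Substitute
$$c=c_0+\rho u,\qquad G=(\lambda\rho)^{1/2}v,$$
with $v$ bounded and $u$ near a point of $\mathbb C^*$. In case b) take $c_0^4=-1$ and $\rho=t$. In case c) take $c_0=0$ and $\rho=L$.

In both cases $\eta=O(t^{8/5})$ and $G=O(t^2)$. We take the solution $W$ of (3) near $1$, so that $Q=1+O(t^{8/5})$. Then $(\Psi-\lambda c_0)/(\lambda\rho)$ converges to
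$$v^2+u+(c_0^2/4)^mu^{-m}\quad\text{in case b)},\qquad v^2+u+u^m\quad\text{in case c)}.$$
These functions have $m+1$ and $m-1$ critical points respectively, all nondegenerate and with $u\ne0$. There are five branches, and in case b) four values of $c_0$. This gives the stated numbers.

The Jacobian of $(X,Y)$ with respect to $(G,c)$ has absolute value $|X^2/(5W^5+\eta W)|\asymp|X|^2$. By (2) the weights are $\asymp|X|^2(\rho/\lambda)^{1/2}$. Here $|X|\asymp t^{-1/5}$ in case b) and $|X|\asymp L^{-4/5}$ in case c). This proves the assertions about the weights and the norms.

Finally, $G\to-1$ in case a) and $G\to0$ in the other cases. The points in b) and c) are distinguished by $c_0$, $\rho$, $u$ and the branch.

## 2 Proof of theorem (0.1)

Ad 1): For $f=F_0=Q^2+y^{5m}$ we have $f_x=2QQ_x$ and $f_y=2QQ_y+5my^{5m-1}$. The intersection number of $Q$ and $f_y$ at $0$ is $5(5m-1)$. The curve $Q_x=5x^4+y^4=0$ consists of four lines, on each of which $f_y$ has order $9$. Hence
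$$\mu=5(5m-1)+36=25m+31.$$

This is the number of points in lemma (1.1). In the coordinates $(x,y)$ these points tend to $0$, so they form all of $\Sigma(t)$. Since $\lambda\le t^6$, the weights in b) dominate. By (1),
$$M(t)\asymp t^{-16}\lambda^{-1/2}t^{1/10}=t^{-(9m+11)/2+1/10}.$$

Ad 2): Fix $\xi>0$ and let $\tau=\xi t^{1-9m}$, so that $\tau F_t=\xi\Psi/\lambda$. For fixed real $Y$ we have $G_X=5X^4+Y^4+t^2>0$, and we use $G$ as a variable instead of $X$. This gives
$$I(\tau,t)=t^4\iint e^{i\xi(Y^5+t^{m+1}Y^{5m})}\,e^{i\xi\theta}\,\frac{\varphi}{G_X}\,dG\,dY,\qquad \theta:=\frac{G^2}{\lambda}+X^4Y.$$
Since $|4X^3Y|\le3X^4+Y^4\le G_X$, we have
$$|\partial_G\theta|\ge|G|/\lambda\qquad\text{for }|G|\ge\lambda.$$
The function $\partial_G\theta$ is semialgebraic in $(G,Y,t)$, so it has a bounded number of intervals of monotonicity in $G$. The total variation of $\varphi$ on horizontal lines is bounded, and $1/G_X$ is monotone for $X\ge0$ and for $X\le0$.

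We apply van der Corput's lemma [St, VIII.1.2]. It shows that the inner integral, over an interval on which $|G|\ge b\ge\lambda$, is
$$O\big(\lambda b^{-1}\sup 1/G_X\big),$$
where the supremum is taken over that interval. If $|G|\le1/2$, the point $(X,Y)$ stays away from $0$, and therefore $1/G_X\le C/(1+Y^4)$.

Fix $A\ge1$ and split the double integral into three parts.

The part $|G|\ge1/2$ is $O\big(\lambda\int(Y^4+t^2)^{-1}dY\big)=O(\lambda t^{-3/2})=o(\lambda^{1/2})$.

The part $A\lambda^{1/2}\le|G|\le1/2$ is $O(\lambda^{1/2}/A)$.

In the remaining part put $G=\lambda^{1/2}v$. For fixed $(v,Y)$, $X$ tends to the real solution of $Q(X,Y)=1$. By dominated convergence, this part divided by $\lambda^{1/2}$ tends to
$$\varphi(0,0)\,S(\xi)\int_{-A}^Ae^{i\xi v^2}dv,\qquad S(\xi):=\int_{Q=1}e^{i\xi H}\frac{dY}{Q_X}=\frac15\int_{\mathbb R}\frac{e^{i\xi c}\,dc}{(1+c^4)^{2/5}}.$$

Letting $A\to\infty$, we obtain
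$$I(\tau,t)=t^4\lambda^{1/2}\Big(\varphi(0,0)\,e^{i\pi/4}\sqrt{\pi/\xi}\;S(\xi)+o(1)\Big).$$
The function $S$ is continuous and $S(0)>0$, so $S(\xi)\ne0$ for small $\xi>0$. Since $\tau t^4\lambda^{1/2}=\xi t^{-(9m+11)/2}$, the theorem follows.

## 3 Thimbles

In this section $n\ge2$ and $F$ is a polynomial.

### 3.1 Semialgebraic chains

A family of semialgebraic sets has bounded complexity if its members are defined by a bounded number of polynomial conditions of bounded degree. We use the following standard fact.

**(3.1)** Suppose that a bounded number of compact semialgebraic sets of bounded complexity lie in a fixed ball. Then they have a simultaneous semialgebraic triangulation which belongs to one of finitely many combinatorial types, and whose $k$-simplices have uniformly bounded $k$-dimensional volume.

Indeed, Hardt's triviality theorem and the triangulation theorem [BCR, 9.3.2, 9.2.1] give finitely many types, with simplices varying in semialgebraic families. The volume bound follows from the Cauchy–Crofton formula. We also use Stokes' formula for semialgebraic chains [Pa].

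We call a sequence of holomorphic functions or maps on a fixed ball around $0$ *tame* if it converges uniformly and the graphs are semialgebraic of bounded complexity. We always allow passage to a subsequence and to a smaller ball.

A sequence $\Phi_k$ of maps is *admissible* if it is a finite composition of sequences of the following two kinds:

(i) tame sequences of maps fixing $0$ and converging to a local biholomorphism;

(ii) diagonal linear maps with bounded nonzero entries.

On a fixed small ball such $\Phi_k$ are injective and uniformly Lipschitz, and $|\det\Phi_k'|\asymp|\det\Phi_k'(0)|$.

**Lemma (3.2):** Let $g_k$ be a tame sequence with $g_k(0)=0$, $dg_k(0)=0$ and $h_k:=|\det g_k''(0)|>0$. Let $s_k>0$ with $s_k/h_k\to0$. Then there is an admissible sequence $\Phi_k$ such that $s_k^{-1}g_k\circ\Phi_k$ is tame and its limit has an isolated critical point at $0$.

The proof is given in the appendix.

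### 3.2 Definitions

After shrinking $B$, choose a closed disc $D\subseteq\mathbb C$ around $0$ such that, for small $t$, the fibres of $F_t$ over $D$ are transversal to $\partial B$. We call $(B,D)$ a Milnor pair. For $A\subseteq D$ put $X(A):=B\cap F_t^{-1}(A)$.

Let $z\in\Sigma(t)$ be nondegenerate with critical value $u$. Let $\sigma=[u,v]\subseteq D$ be a segment such that $z$ is the only critical point over $\sigma$. Then $H_n(X(\sigma),X(v))\cong\mathbb Z$. A generator is the thimble $\Delta_\sigma$, the cell swept out by the vanishing spheres along $\sigma$ ([AGV2, Part I]).

A holomorphic $n$-form is closed and vanishes on $X(v)$. Its integral over $\Delta_\sigma$ therefore depends only on the relative homology class.

### 3.3 A bound for integrals over thimbles

**Theorem (3.3):** Let $\alpha$ be a polynomial $n$-form. There are $c,C>0$ such that, for small $t$ and all $z,\sigma$ as above with $|\sigma|\le c\,h_z$,
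$$\Big|\int_{\Delta_\sigma}\alpha\Big|\le C\,|\sigma|^{n/2}h_z^{-1/2}.$$

Proof: Otherwise there are $t_k\to0$, points $z_k$ with critical values $u_k$ and Hessians $h_k$, and segments $\sigma_k=[u_k,v_k]$ such that
$$|\sigma_k|\le h_k/k,\qquad \Big|\int_{\Delta_{\sigma_k}}\alpha\Big|>k\,|\sigma_k|^{n/2}h_k^{-1/2}.$$
Put $s_k:=k^{1/(2n)}|\sigma_k|$. Then $s_k/h_k\to0$, and the integral exceeds $k^{3/4}s_k^{n/2}h_k^{-1/2}$ in absolute value.

Apply lemma (3.2) to $g_k:=F_{t_k}(z_k+\cdot)-u_k$, and write $\bar g_k:=s_k^{-1}g_k\circ\Phi_k\to\bar g$. From $h_k|\det\Phi_k'(0)|^2=s_k^n|\det\bar g_k''(0)|$ we get
$$|\det\Phi_k'|\le C\,s_k^{n/2}h_k^{-1/2}.\tag{4}$$

Take a small Milnor pair $(B',D')$ for $\bar g$. It also serves for $\bar g_k$ when $k$ is large. The segment $(\sigma_k-u_k)/s_k$ has length $k^{-1/(2n)}$, so it lies in $D'$. The only critical point of $\bar g_k$ over it is $0$.

By (3.1), the corresponding thimble of $\bar g_k$ in $B'$ is represented by a chain of bounded volume. The image of this chain under $z_k+\Phi_k$ represents $\pm\Delta_{\sigma_k}$, because a family of vanishing spheres in $B'$ is mapped to one in $B$. By (4), the integral of $\alpha$ over the image is $O(s_k^{n/2}h_k^{-1/2})$. This is a contradiction.

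## 4 Proof of theorem (0.2)

The case $n=1$ is contained in [CdV], so let $n\ge2$. Since $M$ is bounded below, errors $O(\tau^{-n})$ are harmless. In particular, by nonstationary phase we may cut the amplitude off near $x=0$.

*Reduction to polynomials.* By finite determinacy and the versality theorem ([AGV1, §§ 6, 8]), $F$ is induced, through an analytic family of coordinate changes, from a deformation $p(x)+\sum_jt_je_j(x)$. Here $p$ is a polynomial and $e_j$ runs through the monomials of degree $\le\mu$. The coordinate changes alter the $h_z$ by bounded factors.

After this change of coordinates, Malgrange's preparation theorem gives
$$\varphi=\sum_jc_j(t)e_j+\sum_ib_i\,\partial F/\partial x_i$$
near $0$, with smooth $c_j$ and $b_i$. Integration by parts replaces the second sum by $i\tau^{-1}\sum_i\partial b_i/\partial x_i$. We repeat this $n$ times. It then suffices to treat $F=p+\sum t_je_j$ and $\varphi=\chi e$, where $e$ is a monomial and $\chi$ is a cutoff function equal to $1$ near $0$. Put $\alpha:=e(z)\,dz_1\wedge\dots\wedge dz_n$.

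For fixed $\tau$, both sides of the inequality are continuous on the set $h(t)>0$. The derivative of a critical value with respect to the linear coefficients of $F$ is the corresponding critical point. So two different critical values cannot agree on an open set of parameters, and we may assume that all are distinct.

*The chain of integration.* Choose $r>0$ small and $\operatorname{supp}\chi\subseteq\{|x|\le r/2\}$. Let $\Gamma$ be the image of the real ball $|x|\le r$ under
$$x\mapsto x+i\varepsilon\beta(x)\nabla F_t(x),\qquad \beta(x):=\max(0,|x|^2-r^2/4)^{n+3},$$
for a small fixed $\varepsilon>0$. On $\Gamma$ we have
$$\operatorname{Im}F_t\ge\tfrac12\varepsilon\beta\,|\nabla F_t(x)|^2.$$
Thus $\operatorname{Im}F_t\ge c_0>0$ on $\partial\Gamma$. For small $t$, the pulled back phase has no critical point on $\operatorname{supp}(1-\chi)$. By [Hö, 7.7.1],
$$I(\tau,t)=\int_\Gamma e^{i\tau F_t}\alpha+O(\tau^{-n}).$$

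*Decomposition into thimbles.* Put $\delta:=c\,h(t)$. We take $c$ so small that $\delta\le c_0$ and that theorem (3.3) applies to segments of length $\le2\delta$. Let
$$D_0:=D\cap\{\operatorname{Im}\ge0\},\qquad D_\delta:=D\cap\{\operatorname{Im}\ge\delta\}.$$
Choose a unit complex number $\vartheta$ with $\operatorname{Im}\vartheta\ge1/2$ which is not parallel to any difference of critical values. For each critical value $u$ with $0\le\operatorname{Im}u<\delta$, let $\sigma_u=[u,v_u]$ be the segment in direction $\vartheta$ ending on the line $\operatorname{Im}=\delta$. These segments are disjoint and have length $\le2\delta$.

The set $D_\delta\cup\bigcup_u\sigma_u$ is a deformation retract of $D_0$ and contains all critical values in $D_0$. By Picard–Lefschetz theory,
$$H_n(X(D_0),X(D_\delta))=\bigoplus_uH_n(X(\sigma_u),X(v_u)).$$
Hence $\Gamma-\sum_um_u\Delta_{\sigma_u}-\Gamma'$ is a boundary in $X(D_0)$, for suitable integers $m_u$ and a chain $\Gamma'$ in $X(D_\delta)$.

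Apply (3.1) simultaneously to $\Gamma$, $\partial\Gamma$, $X(D_0)$, $X(D_\delta)$, the $X(\sigma_u)$ and the $X(v_u)$. In each of the finitely many combinatorial types, the above relation is realized by fixed simplicial chains. Therefore the $m_u$ are bounded, and $\Gamma'$ can be chosen of bounded volume. Its contribution is $O(e^{-\tau\delta})$.

*The contribution of a thimble.* Let $z$ be the critical point over $u$, and let $s_0:=|\sigma_u|$. For $0<s\le s_0$, let $V(s)$ be the integral of $\alpha$ over the thimble of $[u,u+s\vartheta]$. The Gelfand–Leray formula gives
$$\int_{\Delta_{\sigma_u}}e^{i\tau F_t}\alpha=e^{i\tau u}\int_0^{s_0}e^{i\tau\vartheta s}\,dV(s).$$
By theorem (3.3), $|V(s)|\le Cs^{n/2}h_z^{-1/2}$. Since $|e^{i\tau u}|\le1$, integration by parts bounds the right hand side by
$$C\,h_z^{-1/2}\Big(s_0^{n/2}e^{-\tau s_0/2}+\tau\int_0^\infty s^{n/2}e^{-\tau s/2}ds\Big)\le C\,\tau^{-n/2}h_z^{-1/2}.$$
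Summing over $u$ proves the theorem.

**Appendix: Proof of lemma (3.2)**

We may replace $(g_k,s_k)$ by $(\rho_k^{-1}g_k\circ\Phi_k,\ s_k/\rho_k)$ whenever $\Phi_k$ is admissible and the new sequence is tame. All constructions below preserve bounded complexity, by the Tarski–Seidenberg theorem. We write $g$ for the limit of the current sequence.

*Step 1: Reduction to $n=2$.* Let $n\ge3$. By Takagi's factorization we may assume, after unitary changes of coordinates, that
$$g_k''(0)=\operatorname{diag}(\lambda_1,\dots,\lambda_n),\qquad 0<\lambda_1\le\dots\le\lambda_n\le C.$$
Here and below we drop some indices $k$. Put $\kappa_i:=\lambda_i/\lambda_3$ and
$$\tilde g_k(x):=\lambda_3^{-3}g_k(\lambda_3x)=\tfrac12\sum_i\kappa_ix_i^2+R_k(x).$$
The $R_k$ have order $\ge3$ and are uniformly bounded on a fixed ball. Write $x=(x',x'')$ with $x'=(x_1,x_2)$.

Since $\kappa_i\ge1$ for $i\ge3$, the equations $x_i=-\kappa_i^{-1}\partial_iR_k$ $(i\ge3)$ have a solution $x''=\zeta_k(x')=O(|x'|^2)$ on a fixed ball, by the contraction principle. The functions $g_k^*(x'):=\tilde g_k(x',\zeta_k(x'))$ are bounded and form a tame sequence. Their Hessian determinant at $0$ is $h_k^*=\kappa_1\kappa_2$. For $s_k^*:=s_k/\lambda_3^3$ we get
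$$s_k^*/h_k^*=s_k/(\lambda_1\lambda_2\lambda_3)\le Cs_k/h_k\to0 .$$

The case $n=2$ provides $\Phi_k^*$ with $g_k^*\circ\Phi_k^*/s_k^*\to\bar g^*$. Substitute
$$x'=\Phi_k^*(X'),\qquad x_i=\zeta_{k,i}(x')+(s_k^*/\kappa_i)^{1/2}X_i\quad(i\ge3).$$
By Taylor's formula, $\tilde g_k/s_k^*$ converges to
$$\bar g^*(X')+\tfrac12\sum_{i,j\ge3}A_{ij}(X')X_iX_j,$$
where $A(0)$ is the identity matrix. This function has an isolated critical point at $0$.

*Step 2: Reduction to a simple limit.* Let $n=2$, with coordinates $x,y$. For weights $w=(w_1,w_2)$, rescaling by $\rho$ means passing to $\rho^{-1}g_k(\rho^{w_1}x,\rho^{w_2}y)$. If $w_1+w_2=1/2$, both $s_k$ and $h_k$ are divided by $\rho$, so the hypothesis $s_k/h_k\to0$ is preserved.

Suppose that $w=(\frac14,\frac14)$ or $(\frac16,\frac13)$, and that $g$ has no monomial of weight $<1$. Let $c_{k,\nu}$ be the Taylor coefficients of $g_k$, and put
$$\rho_k:=\max_{w\cdot\nu<1}|c_{k,\nu}|^{1/(1-w\cdot\nu)}.$$
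Then $\rho_k\to0$, and $\rho_k>0$ because $h_k>0$. After rescaling by $\rho_k$, the new limit is the weight $1$ part of $g$ plus a nonzero combination of monomials of weight $<1$ which occur in the $g_k$.

a) If the $3$-jet of $g$ vanishes, we apply this with $w=(\frac14,\frac14)$. So we may assume that the $3$-jet is nonzero.

b) Suppose that the $3$-jet is the cube of a linear form, say $y^3$. By substitutions $y\mapsto y+\varepsilon_kx$ with $\varepsilon_k\to0$, we remove the monomial $xy^2$ from $g_k$. If $g$ contains $x^4$, $x^3y$ or $x^5$, it has type $E_6$, $E_7$ or $E_8$.

Otherwise we rescale with $w=(\frac16,\frac13)$. The new limit contains $y^3$ and at least one of
$$x^2,\ xy,\ y^2,\ x^3,\ x^2y,\ x^4,\ x^3y,\ x^5,$$
but not $xy^2$. Thus it has a nonzero $2$-jet, or a cubic part which is not a cube, or type $E_6$, $E_7$, $E_8$.

By Arnold's classification ([AGV1, §§ 15, 16]), the limit is now either simple or non-isolated. In the second case, after a linear change, its $2$-jet is $y^2$ or its $3$-jet is $xy^2$.

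c) Suppose that $g$ is non-isolated. If its $2$-jet is $y^2$, put $\gamma_k:=0$ and let $y=P_k(x)$ be the solution of $\partial_yg_k=0$.

If its $3$-jet is $xy^2$, then $\partial_yg=2xy+\dots$ has a nondegenerate critical point at $0$. Let $\gamma_k\to0$ be the nearby critical value of $\partial_yg_k$. By the Morse lemma with parameters, the curve $\partial_yg_k=\gamma_k$ has two smooth branches. One of them is a graph $y=P_k(x)$, where $P_k$ converges to a function of order $\ge2$.

In both cases
$$g_k(x,P_k(x)+y)=A_k(x)+\gamma_ky+y^2K_k(x,y),$$
and the given critical point now lies at $(0,b_k)$, where $b_k:=-P_k(0)\to0$. The limit $K$ of $K_k$ satisfies $K(0)=1$ in the first case and $K=x+O(|(x,y)|^2)$ in the second. The limit of $A_k$ is zero, since otherwise the critical point of $g$ would be isolated. For a small fixed $r$ put
$$\rho_k:=\max\Big(|b_k|^2,\ |\gamma_k|^2,\ \sup_{|x|\le r}|A_k|\Big).$$
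Again $\rho_k\to0$, and $\rho_k>0$ because $h_k>0$.

The $A_k$ are holomorphic on a fixed larger disc and algebraic of bounded degree. The Bernstein inequality for such functions [RY] bounds $\sup|A_k|$ on an intermediate disc by $C\sup_{|x|\le r}|A_k|$. So $A_k/\rho_k$ converges uniformly on $|x|\le r$, along a subsequence. Rescaling with $w=(0,\frac12)$ gives the limit
$$\bar A(x)+\bar\gamma y+y^2K(x,0),$$
with a critical point at $(0,\bar b)$, and $\bar A,\bar\gamma,\bar b$ are not all zero.

In the first case $\bar\gamma=\bar b=0$. In the second case the critical point equation gives $\bar\gamma=0$, and if $\bar b\ne0$ the critical point is nondegenerate. If $\bar b=0$, then $\bar A\ne0$, and the critical point is isolated of type $A$ or $D$. Finally we move the critical point back to $0$. The total substitution
$$y\mapsto P_k(x)-P_k(0)+\rho_k^{1/2}y$$
is admissible, and the new limit is simple.

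*Step 3: A simple limit.* From now on we use only $s_k\to0$, and we argue by induction on the Milnor number of $g$.

After a polynomial change of coordinates, the $N$-jet of $g$ is a quasihomogeneous normal form $g^\circ$ of weight $1$, for positive weights $w$. We take $N$ larger than the order of determinacy and so large that all monomials of degree $>N$ have weight $>1$.

Let $\mathfrak m$ be the maximal ideal and $J$ the Jacobian ideal of $g^\circ$. Choose a monomial basis $e_j$ of $\mathfrak m^2/\mathfrak mJ$. Since $g^\circ$ is simple, all $e_j$ have weight $w(e_j)<1$. The space $g^\circ+\sum\mathbb Ce_j$ is a slice to the orbit of $g^\circ$ among the $N$-jets in $\mathfrak m^2$. After polynomial coordinate changes converging to the identity, the $N$-jet of $g_k$ is therefore $g^\circ+\sum_jc_{k,j}e_j$ with $c_{k,j}\to0$. Rescale by
$$\rho_k:=\max\Big(s_k,\ \max_j|c_{k,j}|^{1/(1-w(e_j))}\Big).$$
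The new limit is $g^\circ+q$ with $q\in\sum\mathbb Ce_j$. Its critical point at $0$ is isolated, because $q$ has lower weight than $g^\circ$.

If $s_k/\rho_k$ does not tend to $0$, it has a positive limit along a subsequence, and we are done. This always happens for $A_1$, where there are no $e_j$.

Otherwise $q\ne0$. By weighted scaling, $g^\circ+q$ is equivalent, up to a constant factor, to points of the slice which are different from $g^\circ$ and arbitrarily close to it. It is therefore simple, and its orbit is different from that of $g^\circ$ and has $g^\circ$ in its closure. The orbit of a simple germ of Milnor number $\mu$ has codimension $\mu-1$ in $\mathfrak m^2$. So the Milnor number has dropped, and the induction hypothesis applies.
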